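# The Cohen–Macaulay type bounds the essential codimension of broken circuit rings and Orlik–Terao algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le proved that a Gorenstein broken circuit ring or Orlik–Terao algebra is a complete intersection. We extend this to every Cohen–Macaulay type $t$. Such a ring is the quotient, by a regular sequence, of a Cohen–Macaulay ring of codimension at most $t+1$ (at most $6$ if $t=4$, and $0$ if $t=1$). This presentation comes from a factorization of the matroid, and for that factorization the bound is sharp for every $t$. The proof constructs minimal generators of the canonical module from the 2-separations of the matroid.

## 1. Introduction

Let $K$ be any field. Let $M$ be a simple matroid of rank $r$ on a nonempty set $E$, with nullity $c(M)=|E|-r$. Put $S=K[y_e:e\in E]$. We treat two kinds of rings $R=S/I$.

* **(BC)** The set $E$ is linearly ordered, and $I$ is generated by the monomials $y^{C-\min C}$, where $C$ runs over the circuits. Thus $R$ is the Stanley–Reisner ring of the broken circuit complex $BC(M)$.
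* **(OT)** The matroid is represented by linear forms $\alpha_e$ spanning $V^*$, and $R=K[1/\alpha_e:e\in E]$ is the Orlik–Terao algebra, with $y_e\mapsto1/\alpha_e$.

In both cases $R$ is Cohen–Macaulay of codimension $c(M)$ [Bj, PS]. Let $\omega$ be its graded canonical module and let $\mathfrak m=(y_e:e\in E)$. Put $t_j=\dim_K(\omega/\mathfrak m\omega)_j$. The *type* of $R$ is $t=\sum_jt_j$, and $R$ is Gorenstein exactly when $t=1$.

### Previous results

Le [Le1] proved in both settings that $t=1$ forces $R$ to be a complete intersection. The matroid is then built from points and circuits by direct sums and parallel connections. This extended the codimension three result of Le and Römer [LR].

Much of the later work concerns the $h$-vector $(h_0,\dots,h_s)$. Le [Le2] computed $h_{s-1}-h_1$ for series–parallel networks. The inequalities $h_i\le h_{s-i}$ for $i\le s/2$ follow from [JL] and [ADH]. For connected $M$ one has the standard bound $t\ge h_s=\beta(M)$, where $\beta$ is Crapo's invariant, and Oxley [Ox1] related $\beta$ to connectivity. These invariants do not control the codimension. For every $m\ge3$, the graph $K_{2,m}$ has $\beta=1$ and $h_{s-1}-h_1=1$, but has nullity $m-1$.

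Castillo and Samper [CS] proved finiteness theorems for independence complexes with prescribed homology. In characteristic zero, Crowley and Proudfoot [CP] described the resolution of a compactification of the spectrum of the Orlik–Terao algebra, which bounds $t$ from above. I know of no earlier structure theorem for either family that covers arbitrary type $t>1$.

### New results

A *splitting* of $M$ expresses it as a direct sum $M_1\oplus M_2$, or a parallel connection $P(M_1,M_2)$, of its restrictions to two proper subsets. In case (BC), a parallel connection counts as a splitting only if its basepoint is the least element of $M_1$ or of $M_2$.

Call $M$ *irreducible* if it has no splitting. Repeated splitting gives a *factorization* into irreducible factors. Each factor is a point, a circuit, or a connected matroid of nullity at least two. Factors of the last kind are called *essential*.

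**Theorem 1.** *In either setting, let $R$ have type $t$.*

*(a) If $M$ is irreducible, then $c(M)\le t+1$, and $M$ has at most $3t$ series classes. If moreover $\beta(M)=1$, then $c(M)\le t$.*

*(b) For arbitrary $M$ and any factorization, let $J\subseteq S$ be the sum of the ideals of the essential factors. Then $S/J$ is Cohen–Macaulay of type $t$, and $R$ is its quotient by a regular sequence. Furthermore,*

$$
\operatorname{ht}J\le\begin{cases}0&\text{if }t=1,\\ 6&\text{if }t=4,\\ t+1&\text{otherwise.}\end{cases}
$$

*(c) The bound in (b) is attained for every $t$, in both settings and over every field.*

The case $t=1$ is Le's theorem, which we do not use.

The main step is a lower bound in each degree. A *junction of degree $k$* is a node labelled $U_{1,k}$, with $k\ge3$, in the canonical 2-sum decomposition of $M$ (see Section 2).

**Theorem 2.** *Let $M$ be irreducible with $|E|\ge3$. In either setting $t_1=\beta(M)$, and for each $j\ge2$ the number $t_j$ is at least the number of junctions of degree greater than $j$. Hence*

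$$
t\ \ge\ \beta(M)+\sum_{\nu}(k_\nu-2),
$$

*where $\nu$ runs over the junctions and $k_\nu$ is the degree of $\nu$.*

It follows that the type bounds the failure of the complete intersection property, independently of the size of $M$. Write $\mu(I)$ for the minimal number of generators of $I$.

**Theorem 3.** *In case (BC), $\mu(I)-\operatorname{ht}I\le\frac92(t^3-1)$. In case (OT), $\mu(I)-\operatorname{ht}I\le8^t$. In both cases*

$$
\sum_i\dim_K\operatorname{Tor}_i^S(R,K)\,z^i=(1+z)^m\,b(z)
$$

*for some $m\ge 0$ and some polynomial $b$ in a finite set depending only on $t$.*

The bounds in Theorem 3 are not claimed to be sharp. The matroid $U_{2,t+2}$ has type $t$ and $\mu(I)-\operatorname{ht}I=\binom t2$, so any such bound is at least quadratic.

## 2. Splittings and junctions

We use the following standard facts [Bj, Br, Cr, PS]. For the Hilbert series in arbitrary characteristic, see also [Be].

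* The complex $BC(M)$ of a loopless matroid is a cone with apex $\min E$. Its base, the *reduced* broken circuit complex, has reduced homology only in dimension $r-2$, of rank $\beta(M)$.
* A loopless nonempty matroid is connected if and only if $\beta>0$. The invariant $\beta$ is multiplicative over 2-sums. If $e$ is neither a loop nor a coloop, then $\beta(M)=\beta(M\setminus e)+\beta(M/e)$.
* In case (OT), each circuit relation $\sum_{e\in C}\lambda_e\alpha_e=0$ gives a polynomial $\sum_{e\in C}\lambda_ey^{C-e}$. These polynomials form a universal Gröbner basis of $I$, and every broken circuit ideal of $M$ is an initial ideal of $I$.
* In both cases $\omega$ has Hilbert series $T_M(z,0)/(1-z)^r$, where $T_M$ is the Tutte polynomial.

Writing $\kappa(M)$ for the number of components, the last fact gives

$$
\omega_j=0\ \text{ for }j<\kappa(M),\qquad \dim_K\omega_1=\beta(M). \tag{1}
$$

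In particular $t_1=\beta(M)$.

**Lemma 4.** *Let $I_1,\dots,I_l\subseteq S$ be the ideals of the factors in a factorization of $M$. Then $I=\sum I_i$. For any subfamily of these ideals, the heights add, and the tensor product of the minimal resolutions of the $S/I_i$ minimally resolves the quotient by their sum. In particular, types multiply.*

*Proof.* For the first claim it suffices to treat one splitting, and direct sums are immediate. Consider a parallel connection with basepoint $p$. A circuit lying in neither part has the form $C=(C_1\cup C_2)-p$, where $C_i$ is a circuit of $M_i$ containing $p$.

In case (BC), say $p$ is least in $M_2$. If $\min C\in C_1$, then $C-\min C$ contains the broken circuit $C_2-p$. Otherwise $p<\min C$, so $p=\min C_1$, and $C-\min C$ contains the broken circuit $C_1-p$.

In case (OT), write $\alpha_p=\sum_{e\in C_i-p}\lambda_e\alpha_e$. Put $u_i=y^{C_i-p}$ and $w_i=\sum_{e\in C_i-p}\lambda_eu_i/y_e$. The polynomial of $C_i$ is $u_i-y_pw_i$, and that of $C$ is

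$$
w_2u_1-w_1u_2=w_2(u_1-y_pw_1)-w_1(u_2-y_pw_2).
$$

Thus $I=\sum I_i$.

Nullity is additive under splittings, so $\operatorname{ht}I=\sum\operatorname{ht}I_i$. Height is subadditive on proper homogeneous ideals of $S$, so heights add for every subfamily. Finally, homogeneous perfect ideals whose heights add are Tor-independent. ∎

Now let $M$ be connected with $|E|\ge3$. We use the theorem of Cunningham and Edmonds [CE; Ox2, Theorem 8.3.10]. It writes $M$ uniquely as an iterated 2-sum along a tree whose nodes are labelled by

* circuits with at least three elements,
* matroids $U_{1,k}$ with $k\ge3$, or
* 3-connected matroids with at least four elements,

with no two circuits adjacent and no two matroids $U_{1,k}$ adjacent. Nodes of the second kind are the junctions. We call nodes of the third kind *rigid*.

A junction of degree $k$ partitions $E$ into *branches* $X_1,\dots,X_k$, one for each element of its label. If that element lies in $E$, it forms a *trivial* branch by itself. Otherwise it corresponds to an edge of the tree, and the branch consists of the elements of $E$ beyond that edge. We have

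$$
M=P(M_1,\dots,M_k)\setminus p, \tag{2}
$$

where $M_i$ is a connected matroid on $X_i\cup p$ and $p$ is the common basepoint. For a trivial branch, $M_i=U_{1,2}$. Moreover,

$$
M_i/p\ \text{ is connected and loopless if }X_i\text{ is nontrivial.} \tag{3}
$$

Indeed, the neighbouring label is a circuit or is rigid. Contracting one of its elements leaves a connected matroid with at least two elements, and 2-sums preserve connectivity. Here and below, a 2-sum with $U_{1,2}$ just relabels an element.

**Lemma 5.** *Let $M$ be irreducible. In case (OT), no junction has a trivial branch. In case (BC), a trivial branch $\{f\}$ satisfies $f>\min X_i$ for every other branch $X_i$ of its junction.*

*Proof.* Otherwise the parallel connection of $M|(X_i\cup f)$ and $M\setminus X_i$ at $f$ would be a splitting. ∎

## 3. Proof of Theorem 2 for broken circuit rings

We index reduced homology by the cardinality of faces, writing $\mathsf H_m(\Gamma)=\widetilde H_{m-1}(\Gamma;K)$, and similarly for pairs. With this convention, degrees add under joins.

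Let $\Delta=BC(M)$. For $F\subseteq E$, let $\Delta-F$ be the induced subcomplex on $E-F$, and put

$$
q_F(M)=\dim_K\mathsf H_{r-|F|}(\Delta-F).
$$

Hochster's formula [BH, Theorem 5.5.1] and the Cohen–Macaulay property give

$$
t_j=\sum_{|F|=j}q_F(M),\qquad \mathsf H_m(\Delta-F)=0\ \text{ for }m<r-|F|. \tag{4}
$$

Write $G_{>w}=\{g\in G:g>w\}$. The definition of $\Delta$ can be restated as

$$
G\in\Delta\iff w\notin\operatorname{cl}(G_{>w})\ \text{ for all }w\in E. \tag{5}
$$

**Lemma 6.** *For nonempty $F$, the number $q_F(M)$ does not change if the elements greater than $\max F$ are reordered among themselves.*

*Proof.* Let $T$ be the set of these elements and let $L=E-T$. Take $A\subseteq L-F$ and $B\subseteq T$, and let $Z$ be the closure of $B$ in $M|T$. By (5), the set $A\cup B$ is a face if and only if $B\in BC(M|T)$ and

$$
w\notin\operatorname{cl}(A_{>w}\cup Z)\quad\text{for all }w\in L.
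$$

Call the pair $(A,Z)$ admissible if the displayed condition holds.

Let $\mathrm{OS}=\bigoplus_Z\mathrm{OS}_Z$ be the Orlik–Solomon algebra of $M|T$, graded by flats and equipped with its usual differential. For any order on $T$, the monomials indexed by the faces of $BC(M|T)$ with closure $Z$ form a basis of $\mathrm{OS}_Z$ [Bj, §7.10]. Hence the natural chain map identifies the augmented chain complex of $\Delta-F$ with

$$
\bigoplus_{(A,Z)\text{ admissible}}e_A\otimes\mathrm{OS}_Z\ \subseteq\ \Lambda(K^{L-F})\otimes\mathrm{OS}.
$$

This subcomplex does not depend on the order on $T$. ∎

**Lemma 7.** *Suppose $M$ has the form (2), with each $M_i$ connected on at least two elements. Put $a_i=\min X_i$ and assume $a_1<\dots<a_k$. Let $2\le j<k$, and suppose that $M_i/p$ is connected and loopless for $i\le j$. Put*

$$
F=\{a_1,\dots,a_j\},\qquad Y=X_{j+1}\cup\dots\cup X_k.
$$

*Then $q_F(M)\ge q_F(M\setminus Y)+1$.*

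*Proof.* Every element of $Y$ exceeds $\max F$. By Lemma 6 we may move $Y$ to the end of the order, without changing the order on $E-Y$.

Let $N=P(M_1,\dots,M_j)$ and $N'=P(M_{j+1},\dots,M_k)$, of ranks $\rho$ and $\rho'$. Then $r=\rho+\rho'-1$, and $N\setminus p=M\setminus Y$ has rank $\rho$. Set

$$
\Delta'=BC(N\setminus p),\qquad\Delta''=BC(N/p),\qquad\Theta=BC(M|Y).
$$

Let $\Theta_0\subseteq\Theta$ consist of the faces that do not span $p$ in $N'$.

The complex $\Theta_0$ is the reduced broken circuit complex of $N'$ with $p$ least. So its homology is concentrated in degree $\rho'-1$ and has dimension $\beta(N')$. Since $\Theta$ is a cone, the homology of $(\Theta,\Theta_0)$ is concentrated in degree $\rho'$ and has the same dimension.

For $B\subseteq Y$, the matroid $(M/B)|(E-Y)$ equals $N/p$ if $B$ spans $p$ in $N'$, and equals $N\setminus p$ otherwise. By (5), $\Delta$ therefore consists of the subcomplex $\Delta'*\Theta_0$ together with the faces $A\cup B$ with $A\in\Delta''$ and $B\in\Theta\setminus\Theta_0$. This gives an exact sequence of augmented chain complexes

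$$
0\to C(\Delta'-F)\otimes C(\Theta_0)\to C(\Delta-F)\to C(\Delta''-F)\otimes C(\Theta,\Theta_0)\to0.
$$

By (4), the left complex has no homology below degree $(\rho-j)+(\rho'-1)=r-j$. In that degree its homology has dimension $q_F(M\setminus Y)\,\beta(N')$.

Since $N/p=\bigoplus_{i\le j}M_i/p$, the complex $\Delta''-F$ is the join of the reduced broken circuit complexes of these $j$ summands. Thus the right complex has homology only in degree $(\rho-1-j)+\rho'=r-j$, of dimension $\beta(N')\prod_{i\le j}\beta(M_i/p)$.

The long exact sequence now gives

$$
q_F(M)=\beta(N')\Big(q_F(M\setminus Y)+\prod_{i\le j}\beta(M_i/p)\Big).
$$

All the beta invariants in this formula are positive. ∎

*Proof of Theorem 2 in case (BC).* Fix $j\ge2$. For each junction $\nu$ of degree greater than $j$, order its branches by their least elements, and define $F(\nu)$ and $Y(\nu)$ as in Lemma 7. By Lemma 5, only the last branch can be trivial. So (3) supplies the hypotheses of Lemma 7.

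Suppose that distinct junctions $\nu_1,\dots,\nu_m$ give the same set $F=\{a_1<\dots<a_j\}$. By (4), it suffices to prove $q_F(M)\ge m$.

Each $\nu_i$ separates $a_1$ from $a_2$. Hence all of them lie on the path in the tree between the nodes containing $a_1$ and $a_2$. The set $Y(\nu_i)$ consists of branches leaving this path at $\nu_i$. These sets are therefore pairwise disjoint, and they are disjoint from $F$.

Delete them one at a time. Deleting $Y(\nu_i)$ removes those branches from the tree and replaces the label of $\nu_i$ by the connected matroid $U_{1,j}$. At any other $\nu_l$, the neighbouring labels, the least elements of the branches, and the set $Y(\nu_l)$ are unchanged. The proof of (3) thus still applies at $\nu_l$. So Lemma 7 applies to each of the $m$ deletions, and $q_F(M)\ge m$. ∎

## 4. Proof of Theorem 2 for Orlik–Terao algebras

Type can increase under Gröbner degeneration, so this case does not follow from Section 3. We construct the generators as rational differential forms.

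Let $\mathcal A$ be the arrangement of hyperplanes $\ker\alpha_e$. A *line* of $\mathcal A$ is a one-dimensional intersection of its hyperplanes, the empty intersection being $V$. We grade homogeneous rational functions by *weight*, with $\operatorname{wt}(1/\alpha)=1$ for a nonzero linear form $\alpha$.

For $v\in V$, let $\deg_v\varphi$ be the degree in $\tau$ of $\varphi(x+\tau v)\in K(V)(\tau)$, that is, the degree of the numerator minus that of the denominator. Define

$$
\Omega(\mathcal A)=\big\{\varphi\in K[V][1/\alpha_e:e\in E]\ :\ \deg_v\varphi\le-2\text{ whenever }v\text{ spans a line of }\mathcal A\big\}.
$$

Write $\Omega(\mathcal A)_d$ for its part of weight $d$.

**Lemma 8.** *There is an isomorphism of $R$-modules $\omega\cong\Omega(\mathcal A)$ taking $\omega_j$ to $\Omega(\mathcal A)_{r+j}$.*

*Proof.* Let $v$ span a line and put $Z=\{e:\alpha_e(v)=0\}$. Choose coordinates $x_1,\dots,x_{r-1}$ among the $\alpha_e$ with $e\in Z$, and a last coordinate $z=\alpha_f$ with $f\notin Z$. Put $w=1/z$.

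For $g\notin Z$, write $\alpha_g=\lambda_gz+\ell_g(x)$ with $\lambda_g\ne0$. Then

$$
y_g=\frac{w}{\lambda_g+w\ell_g},\qquad1-\ell_gy_g=\frac{\lambda_g}{\lambda_g+w\ell_g}.
$$

Hence $R_v:=R[y_e^{-1}:e\in Z]$ is the localization of $K[x,w]$ at the elements $\alpha_e$ $(e\in Z)$ and $\lambda_g+w\ell_g$ $(g\notin Z)$. In particular $R_v$ is smooth, and $R_v[1/w]=K[V][1/\alpha_e:e\in E]$.

The open sets $\operatorname{Spec}R_v$ contain every prime $\mathfrak p$ of height at most one. Indeed, the set $\{e:y_e\notin\mathfrak p\}=\{e:\alpha_e\in R_{\mathfrak p}\}$ is a flat. Its variables generate $R/\mathfrak p$, so its rank is at least $r-1$. It therefore contains one of the sets $Z$ above.

Since $\omega$ is maximal Cohen–Macaulay, it equals its module of sections over the union of these open sets. There the canonical sheaf is the sheaf of $r$-forms, with its natural grading. The form

$$
\varphi\,dx\wedge dz=-\varphi\,w^{-2}\,dx\wedge dw
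$$

is regular on $\operatorname{Spec}R_v$ exactly when $\varphi\in R_v[1/w]$ and $\deg_v\varphi\le-2$. Finally, a constant volume form on $V$ has weight $-r$. ∎

For a hyperplane $H=\ker\alpha$, not necessarily in $\mathcal A$, let $\mathcal A^H$ be the arrangement induced on $H$. Let $\operatorname{ord}_H$ denote the order of vanishing along $H$.

**Lemma 9.** *Suppose that $r\ge2$ and that every line of $\mathcal A^H$ is a line of $\mathcal A$. (The latter holds automatically if $H\in\mathcal A$.) Then every nonzero $\varphi\in\Omega(\mathcal A)_{r+j}$ satisfies*

$$
\operatorname{ord}_H\varphi\ \ge\ \kappa(\mathcal A^H)-1-j.
$$

*Proof.* Let $m=\operatorname{ord}_H\varphi$ and $\bar\varphi=(\alpha^{-m}\varphi)|_H$. This function is nonzero, has weight $r+j+m$, and has poles only along $\mathcal A^H$.

Let $v\in H$, so that $\deg_v\alpha=0$. Write $\alpha^{-m}\varphi$ as a polynomial divided by a product of forms $\alpha_e$ not proportional to $\alpha$. Restriction to $H$ preserves $\deg_v$ of each such form, and does not increase $\deg_v$ of the numerator. So $\deg_v\bar\varphi\le\deg_v\varphi$, and hence $\bar\varphi\in\Omega(\mathcal A^H)$.

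By (1) and Lemma 8, $r+j+m\ge(r-1)+\kappa(\mathcal A^H)$. ∎

Now let $M$ be irreducible, and fix a junction with branches $X_1,\dots,X_k$. All of them are nontrivial by Lemma 5. Let $W_i$ be the span of $\{\alpha_e:e\in X_i\}$, and let $r_i=\dim W_i$.

By (2), the sum of any nonempty family of the $W_i$ has dimension $1+\sum(r_i-1)$. So for $l\neq i$, the spaces $W_i\cap W_l$ and $W_i\cap\sum_{l'\ne i}W_{l'}$ are both one-dimensional, and hence equal. Thus all the $W_i$ contain a common nonzero form $\alpha$, and

$$
V^*/K\alpha=\bigoplus_iW_i/K\alpha.
$$

The forms $\alpha$ and $\alpha_e$ $(e\in X_i)$ define an arrangement $\mathcal A_i$ in $V_i=W_i^*$. Its matroid is $M_i$, with $\alpha$ representing $p$. We identify

$$
V=\Big\{(v_1,\dots,v_k)\in\prod_iV_i:\alpha(v_1)=\dots=\alpha(v_k)\Big\}.
$$

Let $H\subset V$ and $H_i\subset V_i$ be the kernels of $\alpha$. By (3), $H\notin\mathcal A$, and $\mathcal A^H=\prod_i\mathcal A_i^{H_i}$ has exactly $k$ components. These components recover the branches, so distinct junctions give distinct hyperplanes $H$.

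A line of $\mathcal A^H$ lies in a single factor $H_i$. That factor is cut out in $V$ by the $\alpha_e$ with $e\notin X_i$, so the line is also a line of $\mathcal A$. Lemma 9 therefore gives

$$
\operatorname{ord}_H\varphi\ge k-1-j\qquad\text{for all }\varphi\in\Omega(\mathcal A)_{r+j}. \tag{6}
$$

**Lemma 10.** *For $1\le j<k$ there are $\theta_j\in\Omega(\mathcal A)_{r+j}$ with $\operatorname{ord}_H\theta_j=k-1-j$, and with $\theta_j=\theta_{j-1}/\alpha$ for $j\ge2$.*

*Proof.* The space $\Omega(\mathcal A_i)_{r_i+1}$ has dimension $\beta(M_i)$. By Lemma 9, its elements have at most a simple pole along $H_i$. Those with no pole along $H_i$ lie in $\Omega(\mathcal A_i\setminus\{H_i\})_{r_i+1}$, which has dimension

$$
\beta(M_i\setminus p)=\beta(M_i)-\beta(M_i/p)<\beta(M_i).
$$

So we can choose $\varphi_i\in\Omega(\mathcal A_i)_{r_i+1}$ with $\operatorname{ord}_{H_i}\varphi_i=-1$. Pull these functions back to $V$ and put

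$$
\theta_j=\alpha^{k-1-j}\prod_{i=1}^k(\alpha\varphi_i).
$$

Its order along $H$ is $k-1-j\ge0$, so its poles lie along $\mathcal A$. Its weight is $\sum_ir_i-(k-1-j)=r+j$.

It remains to check the degree condition. Let $v=(v_i)$ span a line of $\mathcal A$. Let $L_i$ be the intersection of the hyperplanes of $\mathcal A_i$ that contain $v_i$. Then $V\cap\prod_iL_i\subseteq Kv$. This intersection surjects onto each $L_i$, because the spaces $\alpha(L_i)$ are either all $0$ or all $K$. Hence each nonzero $v_i$ spans a line of $\mathcal A_i$.

If $\alpha(v)\ne0$, then all $v_i$ are nonzero and $\deg_v(\alpha\varphi_i)\le-1$. So $\deg_v\theta_j\le-1-j\le-2$.

If $\alpha(v)=0$, then $\deg_v\alpha=0$. Also $\deg_v\varphi_i$ is $0$ when $v_i=0$ and at most $-2$ otherwise. Some $v_i$ is nonzero, so again $\deg_v\theta_j\le-2$. ∎

*Proof of Theorem 2 in case (OT).* Fix $j\ge2$ and write $\Omega=\Omega(\mathcal A)$. For each junction $\nu$ with $k_\nu>j$, let $\alpha_\nu$, $H_\nu$ and $\theta_{\nu,j}$ be as above. Define the subspace

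$$
U_\nu=\{\varphi\in\Omega_{r+j}:\operatorname{ord}_{H_\nu}\varphi\ge k_\nu-j\}.
$$

It has three properties.

1. It contains $(\mathfrak m\Omega)_{r+j}=\sum_ey_e\Omega_{r+j-1}$. This follows from (6), since $\operatorname{ord}_{H_\nu}y_e=0$.
2. It contains $\theta_{\nu',j}=\theta_{\nu',j-1}/\alpha_{\nu'}$ for $\nu'\ne\nu$. This follows from (6), since $\operatorname{ord}_{H_\nu}\alpha_{\nu'}=0$.
3. It does not contain $\theta_{\nu,j}$, by Lemma 10.

Hence the elements $\theta_{\nu,j}$ are linearly independent in $\Omega/\mathfrak m\Omega$. ∎

## 5. Proof of Theorem 1

The rigid nodes are handled by a classical kind of estimate; compare [Ox1].

**Lemma 11.** *A 3-connected matroid $N$ with at least four elements satisfies*

$$
\beta(N)\ge\max\{2,\ r(N)-1,\ c(N)-1\}.
$$

*Proof.* The wheel of rank $m\ge3$ has nullity $m$ and $\beta=m-1$. The whirl of rank $m\ge2$ has nullity $m$ and $\beta=m$. The whirls include $U_{2,4}$, the only case with four elements.

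In all other cases, Tutte's wheels-and-whirls theorem [Ox2, Theorem 8.8.4] gives an element $e$ such that one of $N\setminus e$ and $N/e$ is 3-connected. The other is connected, so it contributes at least $1$ to $\beta(N)$. Rank and nullity each drop by at most one, and induction applies. ∎

**Part (a).** Points and circuits are immediate, so assume that $M$ is neither. Put $\pi=\sum_\nu(k_\nu-2)$, and let $N_1,\dots,N_l$ be the rigid labels.

Circuits and junction labels have $\beta=1$. Since each $\beta(N_i)\ge2$, we get

$$
\beta(M)=\prod_i\beta(N_i)\ge\sum_i\beta(N_i).
$$

The quantity $c-1$ is additive over 2-sums. By Lemma 11 and Theorem 2,

$$
c(M)-1=\pi+\sum_i\big(c(N_i)-1\big)\le\pi+\beta(M)\le t.
$$

If $\beta(M)=1$, then $l=0$, and so $c(M)=\pi+1\le t$.

The elements of $E$ in one circuit node are in series. Each circuit node also shares a basepoint with a node that is not a circuit. So the number of series classes is at most the total size of the labels that are not circuits. By Lemma 11, this total is at most

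$$
\sum_\nu k_\nu+\sum_i\big(2\beta(N_i)+2\big)\le3\pi+3\beta(M)\le3t.
$$

**Part (b).** A point has zero ideal and a circuit has a principal ideal. So Lemma 4 gives everything except the bound on $\operatorname{ht}J$.

Let $\tau_1,\dots,\tau_l$ be the types of the essential factors, so that $t=\prod\tau_i$. An irreducible factor of type $1$ has $\beta=1$, and hence has nullity at most $1$ by (a). Thus every $\tau_i\ge2$. In particular, $t=1$ gives $J=0$.

In general, (a) gives $\operatorname{ht}J\le\sum(\tau_i+1)$.

* For $l=1$, this sum is $t+1$.
* For $l=2$, it is $t+3-(\tau_1-1)(\tau_2-1)$. This is at most $t+1$ unless $\tau_1=\tau_2=2$, in which case $t=4$ and the sum is $6$.
* For $l\ge3$, put $\tau=\tau_1\cdots\tau_{l-1}\ge4$. By induction the sum is at most $(\tau+2)+(\tau_l+1)=t+4-(\tau-1)(\tau_l-1)\le t+1$.

**Part (c).** Any circuit settles $t=1$. For $m\ge3$, consider the wheel with spokes $s_i$ and rim edges $u_i$, where $u_i$ joins the ends of $s_i$ and $s_{i+1}$, with indices modulo $m$. Its matroid is irreducible, has nullity $m$, and is representable over every field.

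Order the edges by $s_1<\dots<s_m<u_1<\dots<u_m$, and identify edges with variables. Listing the cycles shows that the broken circuit ideal is $I=I'+u_m(b_2,\dots,b_m)$, where

$$
I'=(s_{i+1}u_i:1\le i<m),\qquad b_2=u_2\cdots u_{m-1},\qquad b_j=s_ju_j\cdots u_{m-1}\quad(3\le j\le m).
$$

For $i<j$, the product $b_ib_j$ is divisible by $s_ju_{j-1}\in I'$. Hence $I/I'$ is, up to shifts, the direct sum of the $m-1$ modules $S/(I':b_j)$. Each of these, like $S/I'$, is a complete intersection of codimension $m-1$.

It follows that $\operatorname{Tor}^S_m(S/I,K)$ embeds in $\operatorname{Tor}^S_{m-1}(I/I',K)$, which has dimension $m-1$. So $t\le m-1$ in case (BC). The same bound holds in case (OT), since Betti numbers can only increase on passing to an initial ideal.

In both cases $t\ge\beta=m-1$, so $\operatorname{ht}J=m=t+1$. Finally, the direct sum of two wheels of rank $3$ has $t=4$ and $\operatorname{ht}J=6$. ∎

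## 6. Proof of Theorem 3

The cubic bound needs one more inequality.

**Lemma 12.** *In case (BC), fix elements $a<e$. There are at most $t$ circuits $C$ such that $\min C=a$, $e\in C$, and $y^{C-a}$ is a minimal generator of $I$.*

*Proof.* Let $N$ be any loopless ordered matroid in which $a<e$ are not parallel. Define

$$
\Gamma(N)=\{G\in BC(N):a\notin\operatorname{cl}(G_{>a}\cup e)\}.
$$

We show by induction on $|E(N)|$ that $K[\Gamma(N)]$ is Cohen–Macaulay of dimension $r(N)$. Let $f=\max(E(N)-e)$. If $f=a$, then $\Gamma(N)=BC(N)$, so assume $f>a$.

Suppose $f$ is parallel to $e$. Delete the larger of the two and let the smaller play the role of $e$. This changes neither the complex nor the rank.

Suppose $f$ is not parallel to $e$. Then the condition for $w=f$ in (5) is vacuous, so the faces avoiding $f$ form $\Gamma(N\setminus f)$. There are three cases.

* If $f$ is a coloop, then $\Gamma(N)$ is the cone over $\Gamma(N\setminus f)$.
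* If $f$ is not a vertex, then $\Gamma(N)=\Gamma(N\setminus f)$ and the ranks agree.
* Otherwise $N/f$ is loopless, $a$ and $e$ are not parallel in it, and the link of $f$ is $\Gamma(N/f)$.

In the third case there is an exact sequence

$$
0\to K[\Gamma(N/f)][y_f](-1)\to K[\Gamma(N)]\to K[\Gamma(N\setminus f)]\to0.
$$

Its outer terms are Cohen–Macaulay of dimension $r(N)$, which completes the induction.

Now let $\mathfrak a$ be the kernel of $R\to K[\Gamma(M)]$. It is generated by the monomials $y^{C-\{a,e\}}$, where $C$ runs over the circuits with $\min C=a$ and $e\in C$.

For two distinct such circuits $C$ and $C'$, eliminating $e$ gives a circuit whose broken circuit lies in $(C\cup C')-\{a,e\}$. So no face contains both $C-\{a,e\}$ and $C'-\{a,e\}$, and

$$
\mathfrak a=\bigoplus_C y^{C-\{a,e\}}R.
$$

A summand is nonzero if $y^{C-a}$ is a minimal generator of $I$. Each nonzero summand is, up to shift, the face ring of a star in $BC(M)$, so it is Cohen–Macaulay of dimension $r$. It therefore contributes at least one dimension to $\operatorname{Tor}^S_c(\mathfrak a,K)$, where $c=c(M)$.

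Since $\operatorname{Tor}^S_{c+1}(K[\Gamma(M)],K)=0$, the space $\operatorname{Tor}^S_c(\mathfrak a,K)$ embeds in $\operatorname{Tor}^S_c(R,K)$, which has dimension $t$. ∎

*Proof of Theorem 3.* By Lemma 4, $\mu(I)-\operatorname{ht}I\le\mu(J)$. Let the essential factors have types $\tau_i\ge2$, so that $\prod\tau_i=t$ and $\sum\tau_i\le t$. By Theorem 1(a), the $i$-th factor has at most $3\tau_i$ series classes. It is connected and is not a circuit, so each of its circuits is a union of at least two series classes.

In case (BC), assign to each circuit $C$ the pair $(a,e)$, where $a=\min C$ and $e$ is the least element of another series class in $C$. There are at most $\binom{3\tau_i}2$ such pairs in the $i$-th factor. Applying Lemma 12 to each factor gives

$$
\mu(J)\le\sum_i\tau_i\binom{3\tau_i}2\le\frac92\sum_i(\tau_i^3-1)\le\frac92(t^3-1).
$$

In either setting, the $i$-th factor has at most $8^{\tau_i}$ circuits, so its ideal has a Gröbner basis of at most that size. This gives $\mu(J)\le\sum_i8^{\tau_i}\le8^t$.

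The Taylor resolution of an initial ideal then bounds the sum of the Betti numbers of each essential factor in terms of $t$. There are at most $\log_2t$ essential factors. By Lemma 4, only finitely many Betti polynomials $b(z)$ can occur for $S/J$, and each circuit factor multiplies the Betti polynomial by $1+z$. ∎
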